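\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Ho}{{\rm H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Components of parabolic Steinberg varieties]
{Normality and Cohen-Macaulayness of the components of parabolic Steinberg varieties}
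\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix two conjugacy classes of parabolic subalgebras of a semisimple Lie algebra, in characteristic zero or above the Coxeter number. We study the variety of triples consisting of one subalgebra from each class and an element lying in both. We prove that the normalization of every irreducible component is Cohen-Macaulay, and we determine exactly which components are normal. When one of the classes consists of Borel subalgebras, all components are normal and Cohen-Macaulay. It follows that the trianguline variety is normal and Cohen-Macaulay at every generic crystalline point, with no regularity condition on the Hodge-Tate weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group with Lie algebra $\g$, Cartan subalgebra $\ft$ and Weyl group $W$. By theorems of Kostant and Steinberg \cite{Steinberg}, the fibers of the adjoint quotients of $\g$ and of the simply connected group $G$ are normal complete intersections. Thomsen \cite{Thomsen} showed that normality and the Cohen-Macaulay property persist for the closures of the latter fibers in all equivariant embeddings of $G$. Here we ask the same questions about the adjoint quotient after two flags have been attached to each element. For parabolic subgroups $P_I$ and $P_J$ consider the {\it parabolic Steinberg variety}
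$$X_{I,J}=\{(x,P,Q)\in \g\times G/P_I\times G/P_J : x\in\Lie P\cap\Lie Q\}.$$
The element $x$ is not required to be nilpotent. The nilpotent part of $X_{I,J}$ is the generalized Steinberg variety of \cite{DouRoh}. The variety $X_{I,J}$ is a local complete intersection, but this says little about its irreducible components $X_w$, which are indexed by the double cosets $W_IwW_J$.

Suppose first that both parabolic subgroups are Borel subgroups. Then the components are Cohen-Macaulay by a theorem of Bezrukavnikov and Riche \cite{BezRic}. Breuil, Hellmann and Schraen \cite{BHS} deduced that they are normal, and showed that they are local models for the trianguline variety at generic crystalline points with regular Hodge-Tate weights. Wu \cite{Wu} found that for arbitrary weights the local models are the components $X_w$ with only one Borel subgroup, and he proved that these are unibranch at the relevant points. To our knowledge their normality and Cohen-Macaulayness have remained open.

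We treat all pairs $I,J$, in characteristic zero or above the Coxeter number. We prove that {\it the normalization of $X_w$ is always Cohen-Macaulay}, and that it is obtained from $X_w$ by adjoining the invariants of $W_I\cap wW_Jw^{-1}$ on $\ft$ (Theorem \ref{normalization}). We deduce that {\it $X_w$ is normal if and only if these invariants are generated by the invariants of $W_I$ and those of $wW_Jw^{-1}$} (Theorem \ref{criterion}). The condition holds whenever one of the subgroups is a Borel subgroup, so {\it all of Wu's local models are normal and Cohen-Macaulay}. The trianguline variety inherits both properties (Corollary \ref{trianguline}). For $\GL_m$ the condition says that a certain graph has no cycles, and it already fails for two planes in a four-dimensional space. We also prove that every union of components which is closed upwards in the Bruhat order is Cohen-Macaulay, and we find its equations (Theorem \ref{unions}).

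As in \cite{Thomsen}, the properties are carried down along a proper map, here the one which forgets part of two full flags. The difficulty is to identify the direct image of the structure sheaf and to bound its depth. No Frobenius splitting is available to us for this purpose. Instead we pull the direct image back again. We show that the result is filtered by structure sheaves of components from the Borel case, and then we descend both depth and global generation. The filtration is a geometric version of the standard filtrations of Soergel bimodules and their singular analogues \cite{Soergel,Williamson}. It is built from the equivariant Schubert classes of \cite{Demazure,KosKum}. The theorem of Bezrukavnikov and Riche is an essential input.

\section{Notation}

We work over an algebraically closed field $k$. The group $G$ is semisimple and simply connected, and the characteristic of $k$ is zero or larger than the Coxeter number of each simple factor. In particular $|W|$ is invertible in $k$. A central factor of $\g$ only multiplies our varieties by an affine space. The results therefore apply to all connected reductive groups in characteristic zero, and to $\GL_m$ in characteristic larger than $m$.

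Fix a maximal torus and a Borel subgroup $T\subset B$, with Lie algebras $\ft\subset\bb$. The roots of $\bb$ are called positive, and $\Delta$ is the set of simple roots. We write $\le$ for the Bruhat order and $\ell$ for the length function on $W$. Recall that a positive root $\alpha$ satisfies $s_\alpha w>w$ exactly when $w^{-1}\alpha>0$. Put
$$n=\dim\g,\qquad l=\dim\ft,\qquad S=k[\ft],\qquad \fc=\ft/W.$$
The positive roots define distinct hyperplanes in $\ft$. The stabilizer in $W$ of a point of $\ft$ is generated by the reflections in those hyperplanes which contain the point.

For $I\subseteq\Delta$ let $P_I\supseteq B$ and $W_I$ be the associated parabolic subgroups, and let $\Phi_I^+$ be the set of positive roots spanned by $I$. The invariant ring $S^I=S^{W_I}$ is a polynomial ring over which $S$ is free.

\subsection{The Grothendieck-Springer maps}

The variety $\tg_I=G\times_{P_I}\Lie P_I$ is smooth of dimension $n$ and projective over $\g$. It carries a natural map $\nu_I:\tg_I\to\ft/W_I$. We omit the index when $I=\emptyset$, and we note that $\tg_\Delta=\g$. The forgetful map
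$$\pi_I:\tg\to\tg_I$$
is projective and surjective. Locally over $G/P_I$ it is the product of an identity map with the Grothendieck-Springer map of the Levi subgroup of $P_I$. Prop.~3.4.1 in \cite{BMR}, applied to this Levi subgroup, gives
\begin{equation}\label{push}
R\pi_{I*}\Ocal_{\tg}=\Ocal_{\tg_I}\otimes_{S^I}S .
\end{equation}

For a scheme over $\g$, the superscripts ${\rm reg}$ and ${\rm rs}$ indicate the parts lying over the regular and the regular semisimple elements. The map $\g^{\rm reg}\to\fc$ is smooth and surjective (see \cite{Jantzen}), and
\begin{equation}\label{regular}
\tg_I^{\rm reg}\simeq\g^{\rm reg}\times_{\fc}\ft/W_I .
\end{equation}
Indeed, the natural map from left to right is finite and birational, and its target is smooth. In particular $\tg_I^{\rm rs}$ is \'etale over $\g$.

\section{Steinberg varieties}

\subsection{The components}

Let $Z=\tg\times_\g\tg$, and let $\nu_1,\nu_2:Z\to\ft$ be the maps coming from the two factors. For $w\in W$ let $Z_w^\circ\subseteq Z$ be the set of triples $(x,B_1,B_2)$ such that $(B_1,B_2)$ is conjugate to $(B,wBw^{-1})$. Thus
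$$Z_w^\circ=G\times_{B\cap wBw^{-1}}(\bb\cap w\bb).$$
This is a smooth variety of dimension $n$ which meets $Z^{\rm rs}$. On it, $\nu_1$ is induced by the linear projection of $\bb\cap w\bb$ onto $\ft$, and $\nu_2=w^{-1}\nu_1$. Hence the fibers of $\nu_1$ on $Z_w^\circ$, and also on $Z$, have dimension $n-l$.

Let $Z_w$ be the closure of $Z_w^\circ$, and put $\Gamma_w=\{(h,w^{-1}h):h\in\ft\}$. For $\Sigma\subseteq W$ we write $Z_\Sigma$ and $\Gamma_\Sigma$ for the corresponding reduced unions. By \eqref{regular},
\begin{equation}\label{Zreg}
Z_w^{\rm reg}=\g^{\rm reg}\times_\fc\Gamma_w\simeq\tg^{\rm reg}.
\end{equation}

Given $I,J\subseteq\Delta$, put
$$Y=\tg_I\times\tg_J,\qquad \pi=\pi_I\times\pi_J,\qquad X_{I,J}=\tg_I\times_\g\tg_J\subseteq Y .$$
Let $X_\Sigma=\pi(Z_\Sigma)$, and let $C_\Sigma$ be the image of $\Gamma_\Sigma$ in $\ft/W_I\times\ft/W_J$, both with the reduced structure. For $\Sigma=\{w\}$ we write $X_w$ and $C_w$. Since $\g^{\rm reg}$ is smooth over $\fc$, we have
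\begin{equation}\label{Xreg}
X_w^{\rm reg}=\g^{\rm reg}\times_\fc C_w
\end{equation}
as schemes. So $X_w=X_{w'}$ if and only if $W_IwW_J=W_Iw'W_J$. The $X_w$ have dimension $n$ and cover $X_{I,J}$, so they are its irreducible components.

\begin{Lemma}\label{lci}
The schemes $X_{I,J}\subseteq Y$ and $\tg\times_{\tg_I}\tg\subseteq\tg\times\tg$ are reduced, and each is locally defined by a regular sequence of length $n$. The second one equals $Z_{W_I}$.
\end{Lemma}
\begin{proof}
As a set, the second scheme is the union of the $Z_v^\circ$ with $v\in W_I$. Both schemes are preimages of the diagonal of a smooth variety of dimension $n$, and both have codimension $n$. The local equations of the diagonal therefore pull back to a regular sequence. The parts over $\g^{\rm rs}$ are dense and \'etale over $\g$, so both schemes are reduced.
\end{proof}

\subsection{Divisors}

For a positive root $\alpha$, the equation $\alpha\circ\nu_1=0$ defines a smooth irreducible hypersurface $D_{w,\alpha}$ in $Z_w^\circ$.

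\begin{Lemma}\label{divisors}
Let $w\in W$.
\begin{enumerate}
\item If $s_\alpha w>w$, then $D_{w,\alpha}$ meets $Z^{\rm reg}$ and is contained in $Z_{s_\alpha w}$.
\item A prime divisor of $Z_w$ which does not meet $Z_w^\circ$ is the closure of $D_{s_\beta w,\beta}$ for a positive root $\beta$ with $s_\beta w<w$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In the situation of (1), a root vector $e_\alpha$ lies in $\bb\cap w\bb$. For general $h\in\ker\alpha$ the element $h+e_\alpha$ is regular, so $D_{w,\alpha}^{\rm reg}$ is dense in $D_{w,\alpha}$. On this set $\nu_2=w^{-1}\nu_1=(s_\alpha w)^{-1}\nu_1$. By \eqref{Zreg} it lies in $Z_{s_\alpha w}$.

Let $D$ be as in (2). Its generic point lies in $Z_u^\circ$ for some $u<w$. On $D$ we have $u^{-1}\nu_1=w^{-1}\nu_1$, so $\nu_1(D)$ is contained in the fixed space of $uw^{-1}$. The fibers of $\nu_1$ have dimension $n-l$, so this space is a hyperplane. Hence $uw^{-1}=s_\beta$ for some $\beta>0$, and $D$ is the closure of $D_{u,\beta}$ for dimension reasons.
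\end{proof}

\section{Convolution}

Let $\Kcal$ and $\Lcal$ be bounded complexes of coherent sheaves on $\tg\times\tg$ with cohomology supported on $Z$. Their convolution is
$$\Kcal*\Lcal=Rp_{13*}(p_{12}^*\Kcal\otimes^L p_{23}^*\Lcal),$$
where the $p_{ij}$ are the projections from $\tg\times\tg\times\tg$. This operation is associative and preserves distinguished triangles in each variable. By Lemma \ref{lci}, $\Ocal_{Z_{W_I}}$ is the derived pull back of the structure sheaf of the diagonal of $\tg_I$. It is therefore the kernel of the functor $L\pi_I^*R\pi_{I*}$. Applying this on both factors gives
\begin{equation}\label{pullpush}
L\pi^*R\pi_*\Kcal\simeq\Ocal_{Z_{W_I}}*\Kcal*\Ocal_{Z_{W_J}} .
\end{equation}

The next result is Thm.~2.2.1 in \cite{BezRic}, with the indexing adapted to ours. Its characteristic zero case follows from the case of large characteristic by spreading out, and is the one used in \cite{BHS}.

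\begin{Theorem}[Bezrukavnikov-Riche]\label{BR}
Each $Z_w$ is Cohen-Macaulay. If $\ell(vw)=\ell(v)+\ell(w)$, then $\Ocal_{Z_v}*\Ocal_{Z_w}\simeq\Ocal_{Z_{vw}}$.
\end{Theorem}

We record three consequences. The first is due to Breuil, Hellmann and Schraen (Thm.~2.3.6 in \cite{BHS}).

\begin{Corollary}\label{basic}
Let $w\in W$.
\begin{enumerate}
\item $Z_w$ is normal.
\item $\Ho^0(Z_w,\Ocal)=k[\g]\otimes_{S^W}S$, with $S$ acting through $\nu_1$, and $\Ho^i(Z_w,\Ocal)=0$ for $i>0$.
\item If $w\in W_I$, then $\Ocal_{Z_{W_I}}*\Ocal_{Z_w}\simeq\Ocal_{Z_{W_I}}$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The open set $Z_w^\circ\cup Z_w^{\rm reg}$ is smooth by \eqref{Zreg}. By Lemma \ref{divisors} it meets every prime divisor. Serre's criterion gives (1).

Let $p_1,p_2:\tg\times\tg\to\tg$ be the projections. We claim that
\begin{equation}\label{proj}
Rp_{1*}\Ocal_{Z_w}=\Ocal_{\tg}=Rp_{2*}\Ocal_{Z_w}.
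\end{equation}
For $\mathfrak{sl}_2$ and $w\ne1$, the variety $Z_w$ is the blow-up of the zero section of $\tg$. For any $\g$ and a simple reflection $w$, the map $Z_w\to\tg$ is locally the product of this blow-up with a smooth variety. So the claim holds for simple reflections. The general case follows from Theorem \ref{BR}, the formula
$$Rp_{1*}(\Kcal*\Lcal)\simeq Rp_{1*}(\Kcal\otimes^Lp_2^*Rp_{1*}\Lcal),$$
and symmetry. Now (2) follows from \eqref{proj} and the case $I=\Delta$ of \eqref{push}.

For $w\in W_I$ the map $\pi_I\times{\rm id}$ agrees on $Z_w$ with $(\pi_I,{\rm id})\circ p_2$. By \eqref{proj}, the complex $R(\pi_I\times{\rm id})_*\Ocal_{Z_w}$ is thus independent of $w\in W_I$. Its derived pull back to $\tg\times\tg$ is $\Ocal_{Z_{W_I}}*\Ocal_{Z_w}$. Comparison with $w=1$ gives (3).
\end{proof}

\section{Standard filtrations}

A {\it standard filtration} of a coherent sheaf on $\tg\times\tg$ is a finite filtration whose successive quotients are isomorphic to sheaves $\Ocal_{Z_v}$ with $v\in W$. No twists by line bundles are allowed.

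\begin{Lemma}\label{properties}
A sheaf with a standard filtration is globally generated and has no higher cohomology. Its stalks have projective dimension at most $n$.
\end{Lemma}
\begin{proof}
The sheaves $\Ocal_{Z_v}$ have these properties by Theorem \ref{BR} and Corollary \ref{basic}. Taken together, the properties are stable under extensions.
\end{proof}

\subsection{Schubert classes}

For $f\in S\otimes S=k[\ft\times\ft]$ and $u\in W$, let $f(u)\in S$ be the restriction of $f$ to $\Gamma_u\simeq\ft$. Thus $(a\otimes b)(u)=a\cdot u(b)$. We regard $f$ as a function on $Z$ through $(\nu_1,\nu_2)$, so that its restriction to $Z_u$ is $f(u)\circ\nu_1$. Fix $I$, and for $v\in W_I$ put
$$d_v=\prod_{\alpha\in\Phi_I^+,\ s_\alpha v>v}\alpha .$$
The following lemma is well known (compare \cite{KosKum}).

\begin{Lemma}\label{Schubert}
For every $v\in W_I$ there is an $f_v\in S\otimes S$ with $f_v(v)=d_v$ and with $f_v(u)=0$ for all $u\in W_I$ such that $u\not\le v$.
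\end{Lemma}
\begin{proof}
By \cite{Demazure}, the $S^I$-bilinear form
$$\langle a,b\rangle=d_1^{-1}\sum_{u\in W_I}(-1)^{\ell(u)}u(ab)$$
on $S$ is perfect. Choose dual bases $(a_i)$ and $(b_i)$, and put $f_1=\sum a_i\otimes b_i$. The identity $c=\sum a_i\langle b_i,c\rangle$ reads
$$d_1c=\sum_{u\in W_I}(-1)^{\ell(u)}f_1(u)\,u(c),\qquad c\in S.$$
By linear independence of automorphisms, $f_1(1)=d_1$ and $f_1(u)=0$ for $u\neq1$.

Suppose that $f_v$ is given, and let $s=s_\beta$ with $\beta\in I$ and $vs>v$. Define $f_{vs}$ by applying the operator $b\mapsto(b-s(b))/\beta$ to the second factor of $f_v$. Then
$$f_{vs}(u)=\frac{f_v(u)-f_v(us)}{u(\beta)} .$$
This vanishes unless $u\le v$ or $us\le v$, and either condition implies $u\le vs$. Moreover $f_{vs}(vs)=d_v/v(\beta)=d_{vs}$.
\end{proof}

\subsection{Construction of filtrations}

Enumerate $W_I$ as $v_1,\dots,v_r$ in such a way that $v_i\le v_j$ implies $i\le j$. Let $\Jcal_j\subseteq\Ocal_{Z_{W_I}}$ be the ideal of the reduced union of the $Z_{v_i}$ with $i>j$. Then $\Jcal_0=0$ and $\Jcal_r=\Ocal_{Z_{W_I}}$.

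\begin{Proposition}\label{filtration}
The quotient $\Jcal_j/\Jcal_{j-1}$ is isomorphic to $\Ocal_{Z_{v_j}}$, with generator $f_{v_j}$.
\end{Proposition}
\begin{proof}
Write $v=v_j$. Restriction to $Z_v$ identifies $\Jcal_j/\Jcal_{j-1}$ with an ideal $\mathcal M$ of $\Ocal_{Z_v}$. By Lemma \ref{Schubert}, $f_v$ is a section of $\Jcal_j$ and restricts to $d_v\circ\nu_1$. It suffices to show that this nonzero function generates $\mathcal M$.

Let $D\subset Z_v$ be its zero scheme. A prime divisor outside $Z_v^\circ$ is mapped by $\nu_1$ onto $\ker\beta$ for some $\beta$ with $s_\beta v<v$, by Lemma \ref{divisors}(2). Such a $\beta$ is not a factor of $d_v$. Hence the components of $D$ are the closures of the $D_{v,\alpha}$ with $\alpha\in\Phi_I^+$ and $s_\alpha v>v$, and each has multiplicity one. Since $Z_v$ is Cohen-Macaulay, $D$ is reduced.

By Lemma \ref{divisors}(1), each of these components lies in the corresponding $Z_{s_\alpha v}$, and $s_\alpha v$ comes after $v$ in the enumeration. Every local section of $\mathcal M$ therefore vanishes on $D$, and so is divisible by $d_v\circ\nu_1$.
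\end{proof}

\begin{Proposition}\label{stable}
If $\Kcal$ has a standard filtration, then $L\pi^*R\pi_*\Kcal$ is a sheaf with a standard filtration.
\end{Proposition}
\begin{proof}
By \eqref{pullpush} and symmetry, it is enough to prove that convolution with $\Ocal_{Z_{W_I}}$ from the left preserves the class of sheaves with a standard filtration. The class is closed under extensions, so we may take $\Kcal=\Ocal_{Z_w}$. Write $w=vw'$ with $v\in W_I$ and $w'$ minimal in $W_Iw$. Theorem \ref{BR} and Corollary \ref{basic}(3) give
$$\Ocal_{Z_{W_I}}*\Ocal_{Z_w}\simeq\Ocal_{Z_{W_I}}*\Ocal_{Z_v}*\Ocal_{Z_{w'}}\simeq\Ocal_{Z_{W_I}}*\Ocal_{Z_{w'}} .$$
By Proposition \ref{filtration}, the last complex is an iterated extension of the complexes $\Ocal_{Z_u}*\Ocal_{Z_{w'}}$ with $u\in W_I$. Since $\ell(uw')=\ell(u)+\ell(w')$, these are the sheaves $\Ocal_{Z_{uw'}}$.
\end{proof}

\section{Direct images}

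The map $\pi$ is in general neither flat nor finite. The properties in Lemma \ref{properties} nevertheless descend along it.

\begin{Proposition}\label{descent}
Let $\Kcal$ have a standard filtration. Then $R^i\pi_*\Kcal=0$ for $i>0$. The sheaf $\pi_*\Kcal$ is globally generated, and its stalks have projective dimension at most $n$ over $\Ocal_Y$.
\end{Proposition}
\begin{proof}
Put $\Ncal=R\pi_*\Kcal$. Given a closed point $y\in Y$, choose a closed point $y'$ above it. Then
$$\Ncal\otimes^Lk(y)\simeq L\pi^*\Ncal\otimes^Lk(y').$$
By Proposition \ref{stable} and Lemma \ref{properties}, the right hand side has cohomology only in degrees $-n,\dots,0$. A minimal free resolution of $\Ncal_y$ is therefore concentrated in these degrees. On the other hand, $\Ncal$ has no cohomology in negative degrees. So $\Ncal$ is a sheaf of projective dimension at most $n$.

The sheaf $\pi^*\Ncal=L\pi^*\Ncal$ is globally generated by Lemma \ref{properties}. The projection formula and \eqref{push} show that
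$$\Ho^0(\tg\times\tg,\pi^*\Ncal)=\Ho^0(Y,\Ncal)\otimes_{S^I\otimes S^J}(S\otimes S).$$
Here $S\otimes S$ acts by functions on $\tg\times\tg$. Hence $\pi^*\Ncal$ is already generated by the sections pulled back from $\Ho^0(Y,\Ncal)$. These sections then span the fiber $\Ncal\otimes k(y)=\pi^*\Ncal\otimes k(y')$ for every $y$, and Nakayama's lemma finishes the proof.
\end{proof}

Call $\Sigma\subseteq W$ an {\it upper set} if $u\in\Sigma$ and $u\le v$ imply $v\in\Sigma$. For such a set let $\Jcal_\Sigma\subseteq\Ocal_Z$ be the ideal of $Z_\Sigma$. Apply Proposition \ref{filtration} to the whole group $W$, listing the elements outside $\Sigma$ first. We find that $\Jcal_\Sigma$ and $\Ocal_{Z_\Sigma}$ have standard filtrations. By Corollary \ref{basic}(2), their modules of global sections are generated over $k[\g]\otimes S$ by the $f_v$ with $v\notin\Sigma$ and with $v\in\Sigma$, respectively.

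For any $\Sigma$, let $Z_\Sigma^\flat$ be the reduced image of $Z_\Sigma$ under the proper map
$$(\pi,\nu_1,\nu_2):Z\to Y\times\ft\times\ft .$$
The group $W_I\times W_J$ acts on the target through $\ft\times\ft$. It also acts on $W$, by $(a,b)\cdot u=aub^{-1}$. Let $H_\Sigma$ be the stabilizer of $\Sigma$.

\begin{Corollary}\label{flat}
Let $\Sigma$ be a single element or a nonempty upper set.
\begin{enumerate}
\item $Z_\Sigma^\flat=\Spec_Y\pi_*\Ocal_{Z_\Sigma}$, and this scheme is Cohen-Macaulay.
\item $Z_\Sigma^\flat$ is stable under $H_\Sigma$. The quotient $Z_\Sigma^\flat/H_\Sigma$ is a Cohen-Macaulay closed subscheme of $Y\times(\ft\times\ft)/H_\Sigma$.
\end{enumerate}
\end{Corollary}
\begin{proof}
In both cases $\Ocal_{Z_\Sigma}$ has a standard filtration, and its global sections form a quotient of $k[\g]\otimes S\otimes S$. The elements of $k[\g]$ come from functions on $Y$. By Proposition \ref{descent}, the map
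$$\Ocal_Y\otimes S\otimes S\to\pi_*\Ocal_{Z_\Sigma}$$
is therefore surjective. This is the equality in (1). The sheaf $\pi_*\Ocal_{Z_\Sigma}$ has projective dimension at most $n$, and its support has codimension $n$ in the smooth variety $Y$. So it is Cohen-Macaulay.

By \eqref{regular}, the part of $Z_\Sigma^\flat$ over $\g^{\rm rs}$ consists of the triples $(y,h,h')$ such that $y\in X_{I,J}^{\rm rs}$ and $(h,h')$ is a point of $\Gamma_\Sigma$ above $(\nu_I\times\nu_J)(y)$. This dense subset is $H_\Sigma$-stable, and hence so is $Z_\Sigma^\flat$. The order of $H_\Sigma$ is invertible. Taking invariants thus preserves the surjection above and produces an $\Ocal_Y$-direct summand of $\pi_*\Ocal_{Z_\Sigma}$. This proves (2).
\end{proof}

\section{Geometry of the components}

For $w\in W$ put
$$W_w=W_I\cap wW_Jw^{-1}.$$
This is a parabolic subgroup of $W$, so $\ft/W_w$ is an affine space.

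\subsection{The normalization}

\begin{Theorem}\label{normalization}
Let $I,J\subseteq\Delta$ and $w\in W$ be arbitrary, and let $X_w'$ be the image of $Z_w$ in $X_w\times\ft/W_w$ under $(\pi,\nu_1)$.
\begin{enumerate}
\item $X_w'$ is the normalization of $X_w$, and it is Cohen-Macaulay.
\item The map $X_w'\to\ft/W_w$ is flat with Cohen-Macaulay fibers.
\item $\Ho^0(X_w',\Ocal)=k[\g]\otimes_{S^W}S^{W_w}$, and $\Ho^i(X_w',\Ocal)=0$ for $i>0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Apply Corollary \ref{flat} to $\Sigma=\{w\}$. The first projections identify $H_\Sigma$ with $W_w$ and $\Gamma_w$ with $\ft$. Hence $X_w'=Z_w^\flat/W_w$, and this variety is Cohen-Macaulay. Since $Z_w$ is normal, so are $Z_w^\flat=\Spec_Y\pi_*\Ocal_{Z_w}$ and its quotient $X_w'$.

The map $X_w'\to X_w$ is finite. Over $\g^{\rm rs}$ it is a base change of $\ft/W_w\to C_w$, by \eqref{Zreg} and \eqref{Xreg}. Suppose that two regular elements $h,h'\in\ft$ have the same image in $C_w$. Then $h'=ah$ and $w^{-1}h'=bw^{-1}h$ with $a\in W_I$ and $b\in W_J$, so $a=wbw^{-1}\in W_w$. Away from the discriminant in $\fc$, the map $\ft/W_w\to\ft/W_I\times_\fc\ft/W_J$ is thus an injective morphism of finite \'etale covers, and hence an isomorphism onto its image. So $\ft/W_w\to C_w$ and $X_w'\to X_w$ are birational. This proves (1).

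The fibers in (2) have dimension at most $n-l$, because $Z_w\to X_w'$ is surjective. The source is Cohen-Macaulay of dimension $n$ and the target is smooth of dimension $l$, which gives (2). Finally, Proposition \ref{descent} shows that $\Ho^i(X_w',\Ocal)=\Ho^i(Z_w,\Ocal)^{W_w}$. Now use Corollary \ref{basic}(2).
\end{proof}

\subsection{A criterion for normality}

\begin{Theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item $X_w$ is normal.
\item $X_w$ is normal and Cohen-Macaulay.
\item The algebra $S^{W_w}$ is generated by $S^I$ and $w(S^J)$.
\end{enumerate}
They hold for all $w$ when $P_I$ or $P_J$ is a Borel subgroup.
\end{Theorem}
\begin{proof}
The subalgebra generated by $S^I$ and $w(S^J)$ is $k[C_w]$. By the preceding proof its normalization is $S^{W_w}$. So (3) says that $C_w$ is normal.

If $X_w$ is normal, then so is $C_w$, because $X_w^{\rm reg}\to C_w$ is smooth and surjective by \eqref{Xreg}. Conversely, assume (3). By Theorem \ref{normalization}, the algebra $\Ocal_{X_w'}$ is generated over $\Ocal_{X_w}$ by $S^{W_w}=k[C_w]$. These functions are already regular on $X_w$. Hence $X_w'=X_w$, and (2) holds. It is clear that (2) implies (1).

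If $I$ or $J$ is empty, then one of the two algebras $S^I$ and $w(S^J)$ is all of $S$.
\end{proof}

For $\GL_m$ the criterion is combinatorial. A double coset is the relative position of two partial flags $(V_a)$ and $(V_b')$ in $k^m$. It is recorded by the numbers
$$m_{ab}=\dim\,(V_a\cap V_b')/(V_{a-1}\cap V_b'+V_a\cap V_{b-1}').$$
Form the bipartite graph whose vertices are the rows and columns of this matrix, with an edge from $a$ to $b$ whenever $m_{ab}>0$.

\begin{Corollary}\label{forest}
For $\GL_m$, the component $X_w$ is normal if and only if its graph has no cycles. In that case it is also Cohen-Macaulay.
\end{Corollary}
\begin{proof}
The ring $S^{W_w}$ is freely generated by the coefficients of monic polynomials $F_{ab}$ of degree $m_{ab}$. The rings $S^I$ and $w(S^J)$ are generated by the coefficients of the row products $\prod_bF_{ab}$ and of the column products $\prod_aF_{ab}$.

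Suppose that the graph has no cycles. The product attached to a vertex of valency one is a single $F_{ab}$. Divide the product at the other end of that edge by $F_{ab}$, and remove the edge. Division by a monic polynomial is polynomial in the coefficients, so by induction we recover every $F_{ab}$.

Suppose instead that there is a cycle. The degree one part of $S^{W_w}$ has a basis indexed by the edges. The row sums and column sums span a subspace whose dimension is the number of vertices minus the number of connected components. This is smaller than the number of edges, so condition (3) fails.
\end{proof}

For example, two planes in $k^4$ which meet in a line give the $2\times2$ matrix with all entries equal to one. The corresponding component is not normal.

\subsection{Unions of components}

\begin{Theorem}\label{unions}
Let $\Sigma$ be a nonempty upper set with $W_I\Sigma W_J=\Sigma$. Then $X_\Sigma$ is Cohen-Macaulay. Moreover, it is the scheme theoretic preimage of $C_\Sigma$ under the map $X_{I,J}\to\ft/W_I\times\ft/W_J$.
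\end{Theorem}
\begin{proof}
Here $H_\Sigma$ is the whole group $H=W_I\times W_J$. The reduced scheme $Z_\Sigma^\flat/H$ lies in the graph of $\nu_I\times\nu_J:Y\to(\ft\times\ft)/H$. It therefore projects isomorphically onto $X_\Sigma$. By Corollary \ref{flat}, $X_\Sigma$ is Cohen-Macaulay and $\Ocal_{X_\Sigma}=(\pi_*\Ocal_{Z_\Sigma})^H$.

The same holds for the upper set $W$, and $X_W=X_{I,J}$ by Lemma \ref{lci}. So the ideal of $X_\Sigma$ in $X_{I,J}$ is $(\pi_*\Jcal_\Sigma)^H$. Let $\mathfrak a\subseteq S\otimes S$ be the ideal of $\Gamma_\Sigma$. It contains the $f_v$ with $v\notin\Sigma$. By Proposition \ref{descent}, the $H$-equivariant map $\Ocal_Y\otimes\mathfrak a\to\pi_*\Jcal_\Sigma$ is surjective. Hence $(\pi_*\Jcal_\Sigma)^H$ is generated by $\mathfrak a^H$, which is the ideal of $C_\Sigma$.
\end{proof}

\subsection{The group case}

Let $k=\mathbb C$, and consider the reduced variety of triples $(g,P,Q)\in G\times G/P_I\times G/P_J$ with $g\in P\cap Q$. The triples with $(P,Q)$ in a given relative position form an irreducible subset of dimension $n$. The closures of these subsets are the irreducible components.

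\begin{Corollary}\label{group}
The normalization of each of these components is Cohen-Macaulay. If $J=\emptyset$, then the components themselves are normal and Cohen-Macaulay.
\end{Corollary}
\begin{proof}
The assertions may be checked in the analytic topology. Let $g=su$ be a Jordan decomposition, and let $M$ be the connected centralizer of $s$, with Lie algebra $\mathfrak m$. The map
$$G\times_M\mathfrak m\to G,\qquad (a,y)\mapsto as\exp(y)a^{-1},$$
is a local isomorphism at $(1,\log u)$. For $y$ near $\log u$, a parabolic subgroup contains $s\exp(y)$ exactly when it contains $s$ and its Lie algebra contains $y$. The fixed locus of $s$ in a flag variety of $G$ is a disjoint union of flag varieties of $M$. Near $(g,P,Q)$, our variety is therefore the product of a manifold with an open subset of the parabolic Steinberg variety of $\mathfrak m$ attached to $M\cap P$ and $M\cap Q$. Theorem \ref{normalization} gives the first assertion.

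Now let $Q$ be a Borel subgroup. Choose a maximal torus in $M\cap P\cap Q$, and let $W_M,W_P\subseteq W$ be the resulting Weyl groups of $M$ and $P$. The components for $\mathfrak m$ are indexed by $(W_M\cap W_P)\backslash W_M$, and this set injects into $W_P\backslash W$. So each component for $G$ corresponds locally to a single component for $\mathfrak m$, and Theorem \ref{criterion} applies.
\end{proof}

\section{The trianguline variety}

Let $K$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$. Let $\bar r$ be a continuous $m$-dimensional representation of the absolute Galois group of $K$ over a finite field of characteristic $p$. The {\it trianguline variety} $X_{\rm tri}(\bar r)$ is a reduced rigid analytic space over a sufficiently large finite extension $L$ of $\mathbb Q_p$. Its points are pairs $(r,\delta)$, where $r$ lifts $\bar r$ and $\delta$ is a character of $(K^\times)^m$. It is defined as the Zariski closure of the pairs for which $r$ is trianguline with regular parameter $\delta$ (see \cite{BHS}). A point is {\it generic crystalline} if $r$ is crystalline and the eigenvalues $\varphi_1,\dots,\varphi_m$ of its linearized Frobenius satisfy $\varphi_i/\varphi_j\notin\{1,q\}$ for $i\ne j$.

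We use the following local model theorem. For regular Hodge-Tate weights it was proved in \cite{BHS}.

\begin{Theorem}[Wu \cite{Wu}]\label{Wu}
Let $z$ be a generic crystalline point of $X_{\rm tri}(\bar r)$. Let $G$ be the product of $[K:\mathbb Q_p]$ copies of $\GL_m$ over $L$, and let $P_J$ be the parabolic subgroup defined by the Hodge-Tate weights at $z$. Then, up to formally smooth morphisms, the completion of $X_{\rm tri}(\bar r)$ at $z$ is isomorphic to the completion of an irreducible component of $X_{\emptyset,J}$ at a closed point.
\end{Theorem}

\begin{Corollary}\label{trianguline}
The trianguline variety is normal and Cohen-Macaulay at every generic crystalline point, whatever the Hodge-Tate weights.
\end{Corollary}
\begin{proof}
The components of $X_{\emptyset,J}$ are defined over $L$. By Theorem \ref{criterion} they are normal and Cohen-Macaulay over $\bar L$, and hence over $L$. For excellent local rings both properties can be read off from the completion. They also ascend and descend along formally smooth local homomorphisms of complete Noetherian local rings. Now apply Theorem \ref{Wu}.
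\end{proof}

\begin{Remark}
Three questions are not settled here. First, we do not treat small characteristic, since the proofs use Theorem \ref{BR} and the invertibility of $|W|$. Second, we do not know whether the varieties $X_w'$ have rational singularities, or whether they are Frobenius split in positive characteristic. Third, Corollary \ref{group} concerns $G$ itself. In view of \cite{Thomsen} one would like to understand the closures of the components when $G$ is replaced by an equivariant embedding, and our argument gives no information along the boundary.
\end{Remark}

\end{document}
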